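\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{mainthm}}
\newtheorem*{thmB}{Theorem \ref{quintic}}
\newtheorem*{thmC}{Theorem \ref{even}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\D{\mathbf{D}^{\mathrm b}}
\def\Dp{\mathbf{D}^{\mathrm{perf}}}
\def\Dsg{\mathbf{D}_{\mathrm{sg}}}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\CC{\mathbb C}
\def\O{\mathcal O}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\newcommand{\kk}{\Bbbk}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
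\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\title{Kawamata decompositions of nodal threefolds after blowing up points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A nodal projective threefold with exceptional structure sheaf acquires a Kawamata type semiorthogonal decomposition after blowing up general points if and only if it is maximally nonfactorial. Each node is then absorbed by one copy of a fixed four-dimensional algebra. Without blowing up, the three-nodal quintic del Pezzo threefold has no decomposition of this symmetric form, which answers a question of Xie. The construction also works for surfaces with cyclic quotient singularities, while the analogous statement fails in every even dimension at least four.
\end{abstract}
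\maketitle

\section{Introduction}
One would like to split the derived category of a singular variety into a part that behaves as if the variety were smooth and a part described by finite dimensional algebras. Following \cite{KPS}, a \emph{Kawamata type semiorthogonal decomposition} (KSOD) of a Gorenstein projective variety $X$ is a semiorthogonal decomposition (SOD) with admissible components
\begin{equation}\label{ksod}
\D(X)=\langle \cA,\D(A_1),\dots,\D(A_l)\rangle,
\end{equation}
where $\cA\subset\Dp(X)$ and the algebras $A_i$ are finite dimensional. The first examples in dimension three, due to Kawamata \cite{Kaw}, have a single node. Xie \cite{Xie} constructed KSODs for the nodal quintic del Pezzo threefolds. She asked when a threefold with several nodes has a KSOD, and which algebras occur in it.

There is a necessary condition. A threefold $X$ with nodes $x_1,\dots,x_m$ is \emph{maximally nonfactorial} if the map
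\[
\Cl(X)\to\bigoplus_{i=1}^m\Cl(\widehat{\O}_{X,x_i})\cong\Z^m
\]
is surjective. Kalck, Pavic and Shinder \cite{KPS} proved that this is equivalent to $K_{-1}(X)=0$, and that it holds whenever $X$ has a KSOD. Constructions of KSODs, on the other hand, have relied on the explicit geometry of particular threefolds.

Our main result is a general converse, valid for any number of nodes, once smooth points are allowed to be blown up. Such blow-ups change neither a Zariski neighborhood of the nodes nor the group $K_{-1}$. Only one algebra is needed, namely
\begin{equation}\label{r1}
R_1=\kk\Big\{\bullet\underset{\beta}{\overset{\alpha}{\rightleftarrows}}\bullet\ \Big|\ \alpha\beta=\beta\alpha=0\Big\}.
\end{equation}
This is the algebra that Burban \cite{Bur} associated with a chain of two projective lines.

\begin{thmA}
Let $X$ be a projective threefold with $m$ nodes and $H^{>0}(X,\O_X)=0$. Some blow-up of $X$ at smooth points has a KSOD if and only if $X$ is maximally nonfactorial. In that case the blow-up $X'$ at sufficiently many general points has a KSOD
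\[
\D(X')=\langle\cA,\underbrace{\D(R_1),\dots,\D(R_1)}_{m}\rangle .
\]
\end{thmA}

The theorem applies to all rationally connected nodal threefolds. For these, $K_{-1}$ is thus the only obstruction to a KSOD that depends just on a Zariski neighborhood of the singular locus. The hypothesis on $H^\bullet(\O_X)$ cannot be dropped (Remark \ref{pg}). Theorem \ref{surfaces} is an analogue for surfaces with cyclic quotient singularities.

Two further results show the limits of such a statement. Let $X_3$ be the quintic del Pezzo threefold with three nodes; it is maximally nonfactorial. In \cite[\S1]{Xie} it is asked whether the orthogonal complement of $\O_{X_3}$ decomposes into three copies of $\D(R_1)$. The answer is no, so the blow-up is needed for the symmetric decomposition above.

\begin{thmB}
The category $\D(X_3)$ does not contain three semiorthogonal admissible subcategories equivalent to $\D(R_1)$.
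\end{thmB}

In higher dimension, monodromy gives a new obstruction, and it survives blow-ups of points.

\begin{thmC}
For every even $n\geqslant4$ there is a complex cubic $n$-fold with one node and $K_{-1}=0$ such that neither it nor any of its blow-ups at smooth points has a KSOD.
\end{thmC}

We do not decide whether every maximally nonfactorial threefold with $H^{>0}(\O_X)=0$ has, without any blow-up, a KSOD with some other algebras.

The main step is Proposition \ref{collection}. Maximal nonfactoriality provides one line bundle for each node on a small resolution, but these line bundles need not be semiorthogonal. We treat them one at a time. After a large ample twist, the unwanted morphisms from the new line bundle to the old ones are dual to spaces of global sections. The dimensions of these spaces decrease along the collection, so they can be killed by vanishing conditions at \emph{nested} sets of general points. Because the sets are nested, the semiorthogonality already achieved is preserved.

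\subsection{Organization of the paper}
In \S\ref{prelim} we collect facts on KSODs and small resolutions, and prove a full faithfulness lemma. In \S\ref{geometry} we construct exceptional collections of line bundles on blow-ups. In \S\ref{derived} we descend them to the singular variety and prove the existence theorems. The two non-existence theorems are proved in \S\ref{obstructions}.

\subsection{Related work}
KSODs were constructed for nodal del Pezzo threefolds in \cite{Kaw,Xie,PS}, and for blow-ups along trees of rational curves in \cite{KPS}. Kuznetsov and Shinder \cite[\S6]{KS} absorb nodes by differential graded algebras, provided that a suitable exceptional collection exists on a resolution. They verify this for maximally nonfactorial threefolds with $H^{>0}(\O_X)=0$ and \emph{one} node, and in examples with more nodes. Proposition \ref{collection} supplies such a collection for any number of nodes after blowing up.

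The idea of descending exceptional objects adherent to the exceptional curves comes from \cite{KKS} and \cite{KS}. The way in which $R_1$ arises from two objects extending each other comes from \cite{Kaw}. Lemma \ref{neutral} is the standard fact behind the augmentations of Hille and Perling \cite{HP}. For singularities other than nodes, see \cite{KKP} for local obstructions and \cite{KP} for constructions on cones.

\subsection{Notations}
The base field $\kk$ is algebraically closed of characteristic $0$; in \S\ref{monodromy} it is $\CC$. A variety is \emph{nodal} if its singularities are ordinary double points. We write $\D$, $\Dp$ and $\Dsg=\D/\Dp$ for the bounded derived category, the perfect complexes and the singularity category. Functors are derived, and $\Hom^\bullet(F,G)=\bigoplus_j\Hom(F,G[j])[-j]$. In an SOD or an exceptional collection there are no morphisms from right to left. We identify divisors with line bundles and omit pull-backs of divisors from the notation. A line bundle is \emph{acyclic} if all its cohomology vanishes.

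\section{Preliminaries}\label{prelim}
\subsection{Singularity categories and $K_{-1}$}
We use the following results of Kalck, Pavic and Shinder.

\begin{prop}[{\cite[\S\S2--4]{KPS}}]\label{kps}
Let $X$ be a Gorenstein projective variety with isolated singularities $x_1,\dots,x_m$.

(i) There is an exact sequence
\[
0\to K_0(\Dsg(X))\to\bigoplus_iK_0(\Dsg(\widehat\O_{X,x_i}))\to K_{-1}(X)\to0 .
\]

(ii) If $X$ has a KSOD \eqref{ksod}, then $K_{-1}(X)=0$ and $\Dsg(X)=\langle\Dsg(A_1),\dots,\Dsg(A_l)\rangle$.

(iii) If $X$ is a nodal threefold, then $K_{-1}(X)=0$ if and only if $X$ is maximally nonfactorial.
\end{prop}

Kn\"orrer periodicity \cite{Kn} describes the local terms for nodes. In dimension three, $\Dsg(\widehat\O)$ is the category of finite dimensional $\Z/2$-graded vector spaces. Its two indecomposable objects are the rank one modules with classes $\pm1\in\Cl(\widehat\O)$. In dimension $2k$ there is a single indecomposable object. It is given by a matrix factorization of size $2^k$, and it generates $K_0(\Dsg(\widehat\O))\cong\Z/2$.

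An object $F\in\D(X)$ is perfect if $\Hom^\bullet(F,\O_x)$ is finite dimensional for every closed point $x$. In particular, if $\D(A)\subset\D(X)$ is admissible, then adjunction shows that projective $A$-modules correspond to perfect complexes on $X$.

\subsection{Small resolutions}
Let $X$ be a nodal projective threefold and $f\colon Y\to X$ a projective small resolution. The exceptional curves $C_1,\dots,C_m$ are disjoint projective lines with normal bundle $\O(-1)^2$, and $K_Y\cdot C_i=0$. Put $S_i=\O_{C_i}(-1)$. Then $\Hom^\bullet(S_i,S_i)=\kk\oplus\kk[-3]$, and Serre duality gives
\begin{equation}\label{serre}
\Hom^j(S_i,F)\cong\Hom^{3-j}(F,S_i)^\vee,\qquad F\in\D(Y).
\end{equation}

\begin{prop}[{\cite[Propositions 2.10 and 2.11]{Xie}}]\label{descent}
The functor $f_*\colon\D(Y)\to\D(X)$ is a Verdier quotient whose kernel is generated by the $S_i$. Suppose that $\D(Y)=\langle\cB_0,\dots,\cB_l\rangle$ is an SOD such that every $S_i$ lies in one of the components. Then $\D(X)=\langle f_*\cB_0,\dots,f_*\cB_l\rangle$ is an SOD with admissible components.
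\end{prop}

\begin{cor}\label{perfect}
Let $F\in\D(Y)$ satisfy $\Hom^\bullet(F,S_i)=0$ for all $i$. Then $f_*F$ is perfect, and $\Hom^\bullet(f_*F,f_*G)\cong\Hom^\bullet(F,G)$ for all $G\in\D(Y)$.
\end{cor}
\begin{proof}
The isomorphism holds for any object left orthogonal to the kernel of a Verdier quotient. Taking for $G$ the structure sheaves of points shows that $f_*F$ is perfect.
\end{proof}

\subsection{A full faithfulness lemma}
Let $Z$ be a projective scheme over $\kk$ or $\kk[[t]]$. Let $T\in\Dp(Z)$ satisfy $\Hom^j(T,T)=0$ for $j\neq0$. Put $A=\End(T)$ and
\[
\Psi=\RHom(T,-)\colon\D(Z)\to\D(A).
\]
We call $N\in\D(Z)$ \emph{$T$-approximable} if for every $p$ there is a triangle $P_p\to N\to Q_p$ in which $P_p$ belongs to the thick subcategory generated by $T$, and the cohomology sheaves of $Q_p$ lie in degrees $\leqslant-p$.

\begin{lemma}\label{approx}
If $N$ is $T$-approximable, then $\Hom^\bullet(N,G)\to\Hom^\bullet(\Psi N,\Psi G)$ is bijective for every $G\in\D(Z)$.
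\end{lemma}
\begin{proof}
The assertion holds for $T$, hence for each $P_p$. Since $T$ is perfect, $\Psi$ has bounded cohomological amplitude. Thus for fixed $j$, both $\Hom^j(Q_p,G)$ and $\Hom^j(\Psi Q_p,\Psi G)$ vanish when $p$ is large. The long exact sequences finish the proof.
\end{proof}

\section{Exceptional Collections on Blow-ups at Points}\label{geometry}
In this section we show that, after blowing up points, line bundles can be arranged into an exceptional collection without changing them near the exceptional locus of a resolution.

\begin{lemma}\label{neutral}
Let $Y$ be smooth and projective of dimension $n\geqslant2$, and let $Y'\to Y$ be the blow-up at finitely many points. If $B$ is a sum of distinct exceptional divisors, then $H^\bullet(Y',L+B)\cong H^\bullet(Y,L)$ for every divisor $L$ on $Y$.
\end{lemma}
\begin{proof}
The quotient $\O(L+B)/\O(L)$ is a direct sum of copies of the acyclic sheaf $\O_{\P^{n-1}}(-1)$.
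\end{proof}

Let $X$ be a normal projective variety of dimension $n\geqslant2$. Let $f\colon Y\to X$ be a projective resolution that is an isomorphism over the smooth locus. For a finite set $Z$ of smooth points of $X$, denote the two blow-ups by $X_Z$ and $Y_Z$.

\begin{prop}\label{collection}
Assume that $H^{>0}(Y,\O_Y)=0$. Let $D_1,\dots,D_m$ be divisors on $Y$ such that
\begin{equation}\label{local}
R^{>0}f_*\O_Y(K_Y+D_j-D_i)=0\qquad\text{for all }i<j.
\end{equation}
If $Z$ consists of sufficiently many general points, then there are Cartier divisors $\Delta_i$ on $X_Z$ such that the line bundles $L_i=D_i+\Delta_i$ form an exceptional collection $(L_1,\dots,L_m)$ on $Y_Z$.
\end{prop}
\begin{proof}
Every line bundle on $Y_Z$ is exceptional, so we need $L_i-L_j$ to be acyclic for $i<j$. Condition \eqref{local} is local near the singular locus of $X$. It is therefore unaffected by blowing up smooth points and by adding Cartier divisors from $X_Z$.

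We construct, by induction on $l$, a set $Z$, divisors $\Delta_1,\dots,\Delta_l$ and an ample divisor $H$ on $X_Z$ such that $(L_1,\dots,L_l)$ is exceptional and
\begin{equation}\label{monotone}
H^{n-1}\cdot L_1<H^{n-1}\cdot L_2<\dots<H^{n-1}\cdot L_l .
\end{equation}
The case $l=1$ is trivial. Suppose that this is done for some $l<m$, and write $X,Y$ for the blow-ups obtained so far. Put
\[
L=D_{l+1}+tH,\qquad V_i=H^0(Y,K_Y+L-L_i),\qquad d_i=\dim V_i\qquad(1\leqslant i\leqslant l).
\]
For $t\gg0$, the divisors $K_Y+L-L_i$ have no higher cohomology, by \eqref{local} and Serre vanishing on $X$. Riemann--Roch then gives
\[
d_i-d_{i+1}=\frac{t^{n-1}}{(n-1)!}\,H^{n-1}\cdot(L_{i+1}-L_i)+O(t^{n-2}).
\]
By \eqref{monotone}, we can fix $t$ so large that in addition
\[
d_1>d_2>\dots>d_l>0\qquad\text{and}\qquad H^{n-1}\cdot L>H^{n-1}\cdot L_l .
\]

Next we choose points $q_1,\dots,q_{d_1}$ such that, for every $i$, evaluation at the first $d_i$ points is an isomorphism
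\begin{equation}\label{evaluation}
V_i\xrightarrow{\ \sim\ }\kk^{d_i}.
\end{equation}
Suppose that $q_1,\dots,q_{a-1}$ have been chosen. For each $i$ with $d_i\geqslant a$, the sections in $V_i$ vanishing at these points form a nonzero space. Take $q_a$ outside the base loci of these finitely many spaces, in the smooth locus of $X$, and away from the exceptional divisors of the earlier blow-ups. Each of the spaces then drops in dimension by one. This gives \eqref{evaluation}.

Let $X',Y'$ be the blow-ups at these points, with exceptional divisors $E_a$. Put $B_i=E_1+\dots+E_{d_i}$, so that $K_{Y'}=K_Y+(n-1)B_1$. Define
\[
L_i'=L_i+B_i\quad(1\leqslant i\leqslant l),\qquad L'_{l+1}=L-(n-1)B_1 .
\]
If $i<j\leqslant l$, then $B_i-B_j$ is a sum of distinct exceptional divisors, because $d_i>d_j$. Hence $L'_i-L'_j$ is acyclic by Lemma \ref{neutral}. For $i\leqslant l$ we have
\[
K_{Y'}+L'_{l+1}-L'_i=(K_Y+L-L_i)-B_i .
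\]
The cohomology of the right hand side is that of $\O_Y(K_Y+L-L_i)$ twisted by the ideal of $\{q_1,\dots,q_{d_i}\}$. It vanishes by \eqref{evaluation}. By Serre duality, $L'_i-L'_{l+1}$ is acyclic. Thus $(L'_1,\dots,L'_{l+1})$ is exceptional.

For $c\gg0$ the divisor $H'=cH-B_1$ is ample on $X'$. Writing $L_{l+1}=L$, we have
\[
H'^{\,n-1}\cdot L'_i=c^{n-1}H^{n-1}\cdot L_i+O(1).
\]
So \eqref{monotone} holds for the new collection when $c$ is large. This completes the induction.

We have found one set $Z$, say of $N_0$ points, with the required property. Each $\Delta_i$ is a Cartier divisor from the original variety plus an integral combination of exceptional divisors. The same expressions define a family of line bundles over the irreducible variety of $N_0$-tuples of distinct smooth points. By semicontinuity, the collection is exceptional for a general tuple. It stays exceptional when pulled back along further blow-ups.
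\end{proof}

We now specialize to threefolds.

\begin{cor}\label{pairs}
Let $X$ be a maximally nonfactorial projective threefold with $m$ nodes and $H^{>0}(X,\O_X)=0$. Let $X'$ be its blow-up at sufficiently many general points. Then $X'$ has a projective small resolution carrying an exceptional collection of line bundles
\[
(L_1,M_1,L_2,M_2,\dots,L_m,M_m)
\]
with $L_i\cdot C_j=-\delta_{ij}$ and $M_i=L_i+G_i$, where each $G_i$ is an exceptional plane of $X'\to X$.
\end{cor}
\begin{proof}
Choose a divisorial ideal sheaf on $X$ whose class generates the local class group at every node. In suitable formal coordinates $xy=zw$, it is isomorphic to $(x,z)$. Its blow-up is therefore a projective small resolution $f\colon Y\to X$. Nodes are rational singularities, so $H^{>0}(Y,\O_Y)=0$.

Under $\Cl(X)=\Pic(Y)$, the local class at $x_j$ is the degree on $C_j$. Hence there are divisors $D_i$ with $D_i\cdot C_j=-\delta_{ij}$. The divisors $K_Y+D_j-D_i$ have degree at least $-1$ on every exceptional curve. Since the conormal bundles are $\O(1)^2$, the theorem on formal functions gives \eqref{local}.

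Let $(L_1^0,\dots,L_m^0)$ be the collection given by Proposition \ref{collection}. Blow up $m$ more general points, with exceptional planes $G_1,\dots,G_m$, and set
\[
L_i=L_i^0-G_1-\dots-G_i,\qquad M_i=L_i^0-G_1-\dots-G_{i-1}.
\]
The divisor $L_i-M_i=-G_i$ is acyclic. For $i<j$, subtracting $L_j$ or $M_j$ from $L_i$ or $M_i$ gives $L_i^0-L_j^0$ plus a sum of distinct planes $G_a$. This is acyclic by Lemma \ref{neutral}.
\end{proof}

\section{Derived Categories of Nodal Threefolds}\label{derived}
Let $f\colon Y\to X'$ be the small resolution in Corollary \ref{pairs}. Let $\cB_i\subset\D(Y)$ be the triangulated subcategory generated by $L_i$, $M_i$ and $S_i$. We first show that the $\cB_i$ are admissible and semiorthogonal. We then identify $f_*\cB_i$ with $\D(R_1)$, and the main theorem follows by descent.

Fix $i$ and drop it from the notation. Let $u\colon L\to M$ be the inclusion, with cokernel $M|_G$. It is an isomorphism near $C$. Both $L$ and $M$ restrict to $S$ on $C$, so we have exact sequences
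\[
0\to L'\to L\xrightarrow{\rho}S\to0,\qquad 0\to M'\to M\to S\to0 .
\]
We have $\Hom^\bullet(M,L)=0$, $\Hom^\bullet(L,M)=\kk u$ and $\Hom^\bullet(L,S)=\Hom^\bullet(M,S)=\kk$. It follows that
\begin{equation}\label{vanish}
\Hom^\bullet(L,L')=\Hom^\bullet(L,M')=\Hom^\bullet(M,M')=0 .
\end{equation}
By \eqref{serre}, $\Hom^\bullet(S,L)=\kk[-3]$. Moreover, the map
\begin{equation}\label{top}
\rho_*\colon\Hom^3(S,L)\to\Hom^3(S,S)
\end{equation}
is an isomorphism, being dual to $\rho^*\colon\Hom(S,S)\to\Hom(L,S)$. The same statements hold for $M$.

\begin{lemma}\label{blocks}
The objects $L'$ and $M'$ are exceptional. The subcategories $\cB_1,\dots,\cB_m$ are admissible and semiorthogonal.
\end{lemma}
\begin{proof}
By \eqref{top}, $\Hom^\bullet(S,L')=\kk[-1]$. Then \eqref{vanish} gives $\Hom^\bullet(L',L')=\Hom^\bullet(S[-1],L')=\kk$. The proof for $M'$ is the same.

We have $\Hom^\bullet(L,M|_G)=0$ and $\Hom^\bullet(M,M|_G)=\kk$, so $M|_G$ is exceptional. Also $\Hom^\bullet(L',M|_G)=0$, as $C$ and $G$ are disjoint. Thus $(M|_G,L',L)$ is an exceptional collection. It generates $\cB$, which is therefore admissible.

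For $i\neq j$, the line bundles $L_i,M_i$ are trivial on $C_j$, and $C_i\cap C_j=\emptyset$. So $S_j$ is orthogonal to $\cB_i$ on both sides, by \eqref{serre}. Semiorthogonality now follows from Corollary \ref{pairs}.
\end{proof}

\begin{prop}\label{block}
There is an equivalence $f_*\cB\cong\D(R_1)$ under which $f_*L$ and $f_*M[-1]$ correspond to the two simple modules.
\end{prop}
\begin{proof}
Put $N_1=f_*L$ and $N_2=f_*M[-1]\cong f_*M'[-1]$. These objects generate $f_*\cB$, since $f_*S=0$. We construct the objects that will correspond to the projective modules.

Define $F_1$ by the triangle
\[
M[-1]\to F_1\to L\xrightarrow{u}M .
\]
It is supported on $G$, so $\Hom^\bullet(F_1,S)=0$. From $\Hom^\bullet(M,L)=0$ and $\Hom^\bullet(L,M)=\kk u$ we get
\[
\Hom^\bullet(F_1,L)=\kk,\qquad\Hom^\bullet(F_1,M)=0 .
\]

Since $\Hom^\bullet(M,L)=0$, composition with $S[-1]\to M'$ gives
\[
\Hom^\bullet(M',L)\cong\Hom^\bullet(S[-1],L)=\kk[-2].
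\]
Let $\eta\colon M'[-2]\to L$ be a nonzero morphism, and let $F_2$ be its cone:
\[
L\to F_2\to M'[-1].
\]
The choice of $\eta$ gives $\Hom^\bullet(F_2,L)=0$. By \eqref{vanish} and Lemma \ref{blocks}, $\Hom^\bullet(F_2,M'[-1])=\kk$.

We claim that $\Hom^\bullet(F_2,S)=0$. The sequence defining $M'$ gives $\Hom^\bullet(M'[-2],S)=\kk$, so it suffices to check that $\rho\eta\neq0$. The composition $S[-3]\to M'[-2]\xrightarrow{\eta}L$ is nonzero by the choice of $\eta$. By \eqref{top}, it stays nonzero after composing with $\rho$. This proves the claim.

Thus $F_1$ and $F_2$ are left orthogonal to all the $S_j$. By Corollary \ref{perfect}, the objects $T_a=f_*F_a$ are perfect and
\begin{equation}\label{dual}
\Hom^\bullet(T_a,N_b)=\begin{cases}\kk,&a=b,\\0,&a\neq b.\end{cases}
\end{equation}
They fit into triangles
\begin{equation}\label{triangles}
N_2\to T_1\to N_1,\qquad N_1\to T_2\to N_2 .
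\end{equation}
It follows that $\Hom^\bullet(T_a,T_b)=\kk$ for all $a,b$. By \eqref{dual}, neither of $T_1,T_2$ is a direct summand of the other. So the compositions $T_1\to T_2\to T_1$ and $T_2\to T_1\to T_2$ vanish. Hence $T=T_1\oplus T_2$ has $\Hom^\bullet(T,T)=R_1$.

Iterating \eqref{triangles} shows that $N_1$ and $N_2$ are $T$-approximable. By Lemma \ref{approx}, the functor $\RHom(T,-)$ is fully faithful on $f_*\cB$. By \eqref{dual}, it sends $N_1,N_2$ to the simple modules, and these generate $\D(R_1)$.
\end{proof}

\begin{thm}\label{mainthm}
Let $X$ be a nodal projective threefold with $m$ nodes and $H^{>0}(X,\O_X)=0$. The following are equivalent.

(i) $X$ is maximally nonfactorial, that is, $K_{-1}(X)=0$.

(ii) The blow-up $X'$ of $X$ at sufficiently many general points has a KSOD
\[
\D(X')=\langle\cA,\D(R_1),\dots,\D(R_1)\rangle
\]
with $m$ copies of the algebra \eqref{r1}, where $\cA$ is smooth and proper.

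(iii) The blow-up of $X$ at some finite set of smooth points has a KSOD.

(iv) Some Zariski neighborhood of the singular locus of $X$ is an open subset of a nodal projective threefold with a KSOD.
\end{thm}
\begin{proof}
Assume (i). Corollary \ref{pairs} and Lemma \ref{blocks} give an SOD
\[
\D(Y)=\langle\wt\cA,\cB_1,\dots,\cB_m\rangle
\]
with $S_i\in\cB_i$. By Proposition \ref{descent}, it descends to an SOD of $\D(X')$ with admissible components. By Proposition \ref{block}, $f_*\cB_i\cong\D(R_1)$. The category $\wt\cA$ is right orthogonal to all $S_i$, hence also left orthogonal to them by \eqref{serre}. By Corollary \ref{perfect}, $\cA=f_*\wt\cA$ consists of perfect complexes and is equivalent to $\wt\cA$. The latter is smooth and proper, being admissible in $\D(Y)$. This proves (ii).

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. A threefold as in (iv) is maximally nonfactorial by Proposition \ref{kps}. Restricting its Weil divisors to the common open subset and taking closures in $X$ gives (i).
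\end{proof}

\begin{ex}
Let $W$ be a smooth rationally connected projective threefold. Let $\Gamma\subset W$ be a nodal curve whose dual graph is a tree. The blow-up of $W$ along $\Gamma$ has one node for each edge of the tree. Consider the sum of the exceptional surfaces over the components on one side of an edge. It generates the local class group at the corresponding node and is Cartier at the other nodes. So Theorem \ref{mainthm} applies, whatever the genera of the components. For rational components no further blow-up is needed \cite{KPS}.
\end{ex}

\begin{rem}
A simple $R_1$-module has $\Ext$-algebra $\kk[\theta]$ with $\deg\theta=2$. Thus the objects $f_*L_i$ are $\P^{\infty,2}$-objects in the sense of \cite{KS}. Applying the proof of Theorem \ref{mainthm} to $\langle L_i',L_i\rangle$ in place of $\cB_i$ shows that they are semiorthogonal and absorb the singularities of $X'$. By \cite[Theorem 1.8]{KS}, this is a universal deformation absorption.
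\end{rem}

\begin{rem}\label{pg}
Suppose that a section of $\omega_X$ does not vanish at a node $x$. This property passes to blow-ups at smooth points, and it excludes a KSOD. Indeed, in a KSOD we have $\O_x\notin\cA$, so the complex $T$ corresponding to one of the free modules $A_i$ is nonzero at $x$. The section gives a nonzero map $T\to T\otimes\omega_X$. Then $\Hom^3(T,T)\neq0$, which is absurd. For a maximally nonfactorial example, take a general quintic threefold containing a plane and blow up $15$ of its $16$ nodes.
\end{rem}

The same method extends the decompositions of toric surfaces in \cite{KKS}.

\begin{thm}\label{surfaces}
Let $X$ be a normal projective surface with cyclic quotient singularities $x_1,\dots,x_m$ and $H^{>0}(X,\O_X)=0$. Assume that $\Cl(X)\to\bigoplus_i\Cl(\widehat\O_{X,x_i})$ is surjective. Then the blow-up $X'$ at sufficiently many general points has an SOD
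\[
\D(X')=\langle\D(A_1),\dots,\D(A_m),\cA\rangle,
\]
where $\cA\subset\Dp(X')$ and $A_i$ is the finite dimensional local algebra attached to $x_i$ by Kalck and Karmazyn \cite{KK}.
\end{thm}
\begin{proof}
Let $f\colon Y\to X$ be the minimal resolution, with the chain $E_{i,1},\dots,E_{i,l_i}$ over $x_i$. The local class group is the cokernel of the intersection matrix of the chain. So the assumption says that divisors on $Y$ realize arbitrary degrees on the exceptional curves. Choose $D_i$ with
\[
D_i\cdot E_{j,p}=\begin{cases}0,&j<i,\\ K_Y\cdot E_{j,p}+\delta_{ij}\delta_{p1},&j\geqslant i.\end{cases}
\]
For $i<j$, the divisor $D=K_Y+D_j-D_i$ is nef on all chains but the $i$-th. On the $i$-th chain $E$ it has degrees $(-1,0,\dots,0)$, so $D|_E$ is acyclic and $D-E$ is $f$-nef. Relatively nef line bundles on resolutions of rational surface singularities have no higher direct images. Hence \eqref{local} holds.

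Let $(L_1,\dots,L_m)$ be the collection from Proposition \ref{collection}. The line bundles
\[
L_i+E_{i,1}+\dots+E_{i,p},\qquad 0\leqslant p\leqslant l_i,
\]
form an exceptional collection with successive quotients $\O_{E_{i,p}}(-1)$. The category $\cB_i$ that they generate is thus untwisted adherent to the $i$-th chain in the sense of \cite{KKS}. For $i<j$, the prescribed degrees and Serre duality give
\[
\Hom^\bullet(L_j,\O_{E_{i,p}}(-1))=0=\Hom^\bullet(\O_{E_{j,p}}(-1),L_i).
\]
We obtain an SOD $\langle\cB_1,\dots,\cB_m,\wt\cA\rangle$ on the minimal resolution of $X'$. By \cite[Theorems 2.12 and 3.16]{KKS}, such a decomposition descends to $X'$, and each adherent component descends to $\D(A_i)$. The category $\wt\cA$ is left orthogonal to all $\O_{E_{i,p}}(-1)$, so its image consists of perfect complexes, as in Corollary \ref{perfect}.
\end{proof}

\section{Two Obstructions}\label{obstructions}
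This section contains the two non-existence theorems. The first rests on arithmetic in the Mukai lattice of an anticanonical surface, and the second on the monodromy of a smoothing.

\subsection{The three-nodal quintic del Pezzo threefold}
The threefold $X=X_3$ is obtained from $\P^3$ by blowing up three general points and contracting the three lines joining them \cite[Theorem 7.1]{Pro}. Let $H,E_1,E_2,E_3$ be the usual basis of $\Cl(X)$. Computing degrees on the three lines gives $\Pic(X)=\Z h$, where $h=2H-E_1-E_2-E_3$ and $K_X=-2h$. Each divisor $D=H-E_i-E_j$ generates the local class group at one node and is Cartier at the other two. We have
\[
h^3=5,\qquad D\cdot h^2=2,\qquad D^2\cdot h=0 .
\]

Let $\Sigma\in|2h|$ be a smooth K3 surface disjoint from the nodes. For $F\in\D(X)$, let $v(F)=(r,\Delta,s)$ be the Mukai vector of $F|_\Sigma$. Then $r,s\in\Z$ and
\begin{equation}\label{mukai}
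\chi(F|_\Sigma,F'|_\Sigma)=rs'+r's-2h\cdot\Delta\cdot\Delta' .
\end{equation}
If $F$ is perfect, Serre duality shows that the left hand side equals $\chi(F,F')+\chi(F',F)$.

\begin{lemma}\label{rank}
Let $\D(R_1)\subset\D(X_3)$ be admissible, and let $T_1$ correspond to an indecomposable projective module. Then the rank of $T_1$ is congruent to $\pm2$ modulo $5$.
\end{lemma}
\begin{proof}
Let $T_1,T_2$ and $N_1,N_2$ be the projective and simple modules, so that \eqref{dual} and \eqref{triangles} hold. The $T_a$ are perfect on $X$. They are also injective modules, so $\Hom^\bullet(N_1,T_1)=0$ and $\Hom^\bullet(N_1,T_2)=\kk$. Put $N=N_1$.

\emph{Step 1: the Mukai vector of $N$.} The space $\Hom^j(N,N)$ is one-dimensional for even $j\geqslant0$ and zero otherwise. Serre duality gives $\Hom^\bullet(T_1,N\otimes\omega_X)=0$ and $\Hom^\bullet(T_2,N\otimes\omega_X)=\kk[-3]$. Apply $\Hom^\bullet(-,N\otimes\omega_X)$ to \eqref{triangles} and use the vanishing in very negative degrees. We find that $\Hom^j(N,N\otimes\omega_X)$ is one-dimensional for even $j\geqslant4$ and zero otherwise. The triangle $N\otimes\omega_X\to N\to N|_\Sigma$ now gives
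\[
\chi(N|_\Sigma,N|_\Sigma)=2 .
\]

For $j\gg0$, the space $\Hom^j(N,N)$ is the sum of the corresponding spaces in the singularity categories of the three nodes. So $N$ is indecomposable in one of these categories and zero in the other two. Hence $c_1(N)=\pm(D+dh)$, with $D$ as above and $d\in\Z$. Shifting the embedding if necessary, we may take the sign to be positive. Write
\[
v(T_1)=(r,ch,s),\qquad v(N)=(a,D+dh,b).
\]
Formula \eqref{mukai} for the pairs $(T_1,T_1)$, $(N,N)$ and $(T_1,N)$ gives
\begin{equation}\label{system}
rs=5c^2+1,\qquad ab=5d^2+4d+1,\qquad as+br=10cd+4c+1 .
\end{equation}

\emph{Step 2: solving the equations.} The first equation shows that $5\nmid r$. We claim that $r$ and $a$ are coprime. Put $\kappa=5d+2$. Modulo a common prime factor we would have $5c^2\equiv-1$, $\kappa^2\equiv-1$ and $2c\kappa\equiv-1$. The last two give $-4c^2\equiv1$. Adding the first gives $c^2\equiv0$, which contradicts $5c^2\equiv-1$.

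Substitute \eqref{system} into the identity $a^2(rs)+r^2(ab)=ar(as+br)$, and put $t=ac-rd$. The result is $5t^2-4rt+r^2+a^2-ar=0$, or equivalently
\[
(r-2t)(10t-3r)=(2a-r)^2 .
\]
Note that $5(r-2t)+(10t-3r)=2r\neq0$. So we can write $r-2t=gp^2$ and $10t-3r=gq^2$, with $g\neq0$ and $p,q$ coprime. Then
\[
2r=g(5p^2+q^2),\qquad 2a-r=\pm gpq .
\]
Thus $g$ divides $2r$ and $4a$, so $g$ divides $4$.

Suppose that $g=\pm2$. Then $r$ is even and $r=\pm(5p^2+q^2)$, so $p$ and $q$ are odd. Hence $r\equiv2$ and $2a-r\equiv2\pmod4$. This forces $a$ to be even, contrary to coprimality.

Therefore $g\equiv\pm1\pmod5$, and $2r\equiv\pm q^2\pmod5$. Since $5\nmid r$, we get $2r\equiv\pm1$, that is, $r\equiv\pm2\pmod 5$.
\end{proof}

\begin{thm}\label{quintic}
The category $\D(X_3)$ does not contain three semiorthogonal admissible subcategories equivalent to $\D(R_1)$.
\end{thm}
\begin{proof}
Let $\cN$ be the quotient of $K_0(\Dp(X))$ by the kernel of the Euler form. Perfect complexes have $c_1\in\Z h$. By Riemann--Roch on the small resolution, their Euler pairings depend only on the rank, $c_1$, $h\cdot\ch_2$ and $\ch_3$. So $\cN$ is torsion-free of rank at most $4$.

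Suppose that three such subcategories exist. An indecomposable projective from each gives classes $e_1,e_2,e_3\in\cN$ with $\chi(e_i,e_i)=1$ and $\chi(e_j,e_i)=0$ for $j>i$. By triangularity, there are integers $n_i$ such that
\[
y=[\O_X]-\textstyle\sum_in_ie_i
\]
satisfies $\chi(e_i,y)=0$ for all $i$. Consider the reflections
\[
\sigma_i(x)=x-\big(\chi(e_i,x)+\chi(x,e_i)\big)e_i .
\]
We claim that
\begin{equation}\label{coxeter}
\sigma_3\sigma_2\sigma_1(y)=-y\otimes\O_X(2h).
\end{equation}
This is clear if $y=0$. Otherwise $y,e_1,e_2,e_3$ are linearly independent, hence a basis of $\cN_\Q$. Each side $z$ of \eqref{coxeter} satisfies $\chi(z,e_i)=0$ for all $i$ and $\chi(z,y)=\chi(y,y)$. For the left side this follows from triangularity, and for the right side from Serre duality. The claim follows because $\chi$ is nondegenerate on $\cN$.

For $x\in\cN$ with Mukai vector $(r,ch,s)$, put $\bar x=(r,s)\in\mathbb F_5^2$. By \eqref{mukai}, the symmetrized Euler form is congruent to $rs'+r's$ modulo $5$. So each $\sigma_i$ induces an involution of $\mathbb F_5^2$. By Lemma \ref{rank} and the first equation in \eqref{system}, $\bar e_i=\pm(2,3)$. The three involutions therefore coincide; call them $\bar\sigma$.

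Twisting by $2h$ sends $(r,c,s)$ to $(r,c+2r,s+20c+20r)$, so it does not change $\bar x$. Hence \eqref{coxeter} gives $\bar\sigma(\bar y)=-\bar y$. This means that $\bar y$ is a multiple of $(2,3)$. The same then holds for $\overline{[\O_X]}=(1,1)$, which is false.
\end{proof}

\subsection{Even-dimensional hypersurfaces}\label{monodromy}
From now on $\kk=\CC$. Put $\Lambda=\CC[[t]]$ and $K=\CC((t))$.

\begin{prop}\label{torsionfree}
Let $X$ be the special fiber of a flat projective $\Lambda$-scheme $\cX$ that is regular. Assume that $\mathrm{Gal}(\bar K/K)$ acts trivially on the numerical Grothendieck group of $\cX_{\bar K}$. Let $A$ be a finite dimensional algebra with an admissible embedding $\Phi\colon\D(A)\to\D(X)$. Then $K_0(\Dsg(A))$ is torsion-free.
\end{prop}
\begin{proof}
The object $T=\Phi(A)$ is perfect and $\Hom^2(T,T)=0$. By the deformation theory and the existence theorem for complexes \cite[Theorem 3.1.1 and Proposition 3.6.1]{Lie}, it extends to a perfect complex $\cT$ on $\cX$. By base change, $\RHom(\cT,\cT)$ is an algebra $\mathbf A$ in degree zero. It is free of finite rank over $\Lambda$, and $\mathbf A/t\mathbf A=A$.

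We first show that $\mathbf A$ has finite global dimension. Let $\iota\colon X\to\cX$ be the inclusion and $M$ a finite dimensional $A$-module. Then $\RHom(\cT,\iota_*\Phi(M))\cong M$. Since $A$ has finitely many simple modules, $\Phi$ sends all modules to complexes in a fixed range of degrees. Also $\iota_*T$ is the cone of $t\colon\cT\to\cT$. Truncating a projective resolution of $M$ therefore shows that $\iota_*\Phi(M)$ is $\cT$-approximable. By Lemma \ref{approx},
\[
\Ext^j_{\mathbf A}(M,M')\cong\Hom^j_{\cX}(\iota_*\Phi(M),\iota_*\Phi(M')).
\]
This vanishes for $j\gg0$, because $\cX$ is regular. The simple $\mathbf A$-modules are $A$-modules and $\mathbf A$ is finite over $\Lambda$, so $\mathbf A$ has finite global dimension.

Consequently $B=\mathbf A\otimes_\Lambda K$ and $\bar B=B\otimes_K\bar K$ have finite global dimension. Every finite dimensional $B$-module contains an $\mathbf A$-lattice, so the map
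\[
\pi\colon K_0(A)\cong K_0(\mathbf A)\to K_0(B)
\]
is surjective. It preserves Euler forms, because $\mathbf A$ is free over $\Lambda$.

The functor $\RHom(\cT_{\bar K},-)$ induces a Galois equivariant map $K_0(\cX_{\bar K})\to K_0(\D(\bar B))$. It is surjective, since its image contains the projective modules. It factors through numerical equivalence, since the multiplicities of the simple modules are Euler pairings with summands of $\cT_{\bar K}$. Thus the Galois group fixes every simple $\bar B$-module. Hence all simple factors of $B/\mathrm{rad}\,B$ have center $K$. They are matrix algebras, as $\mathrm{Br}(K)=0$.

It follows that the Gram matrix $C_B$ of the Euler form on $K_0(B)$ is the Cartan matrix of $B$. It is invertible over $\Z$, because $B$ has finite global dimension. The Cartan matrix of $A$ is $\pi^{\mathsf T}C_B\pi$, and its cokernel is $K_0(\Dsg(A))$. Here $C_B\pi$ is surjective and $\pi^{\mathsf T}$ is split injective, so the cokernel is torsion-free.
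\end{proof}

\begin{thm}\label{even}
Let $n=2k\geqslant4$.

(i) Let $X\subset\P^{n+1}$ be a singular nodal hypersurface of degree at least $3$. Then the blow-up $X'$ of $X$ at any finite, possibly empty, set of smooth points has no KSOD.

(ii) There is a cubic $n$-fold with exactly one node and $K_{-1}=0$.
\end{thm}
\begin{proof}
(i) Let $X=\{\varphi=0\}$. Choose a very general form $\psi$ of the same degree. It does not vanish at the nodes, so $\{\varphi+t\psi=0\}\subset\P^{n+1}_\Lambda$ is regular. By the Noether--Lefschetz theorem \cite{Del}, the algebraic classes in the rational cohomology of $\{\psi=0\}$ are spanned by the powers of the hyperplane class. By smooth specialization, the same holds on the geometric generic member of the pencil.

Extend the points to be blown up to disjoint sections over $\Lambda$, and blow up these sections. We get a regular $\cX$ with special fiber $X'$. The numerical Grothendieck group of $\cX_{\bar K}$ is spanned over $\Q$ by classes defined over $K$. So Proposition \ref{torsionfree} applies.

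If $X'$ had a KSOD, Proposition \ref{kps} would give
\[
\bigoplus_iK_0(\Dsg(A_i))\cong K_0(\Dsg(X'))\cong(\Z/2)^m,
\]
where $m\geqslant1$ is the number of nodes. The left hand side is torsion-free, a contradiction.

(ii) Let $Q=\{q=0\}\subset\P^n$ be a smooth quadric and $P\cong\P^{k-1}$ a linear subspace of $Q$. A general cubic $\{c=0\}$ containing $P$ meets $Q$ in a smooth variety. Away from $P$ this is Bertini's theorem. Along $P$ it holds because $N^\vee_{P/Q}(3)$ is globally generated of rank $k>\dim P$, so its general section vanishes nowhere.

Hence $X=\{x_0q+c=0\}\subset\P^{n+1}$ has a single singular point, the node $(1:0:\dots:0)$. It contains the cone $\Pi\cong\P^k$ over $P$. Near the node, the equation of $X$ is $\sum_{i=0}^ky_ig_i$, where the $y_i$ define $\Pi$ and the $g_i$ vanish at the node. In the singularity category, $\O_\Pi$ is given by the corresponding Koszul matrix factorization. This has size $2^k$ and entries in the maximal ideal, so it is the indecomposable one. Thus $[\O_\Pi]$ generates $K_0(\Dsg(\widehat\O))$, and $K_{-1}(X)=0$ by Proposition \ref{kps}(i).
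\end{proof}

\end{document}
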